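\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{Dynamical twists in group algebras as matrix coboundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Etingof--Nikshych classification of dynamical
twists in the group algebra of a finite group $G$. We write a twist as the
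coboundary of an invertible matrix over $k[G]$. Conjugation by this matrix
defines a $G$-grading, from which the dynamical datum of the twist can be
read off. Only basic representation theory is used.
\end{abstract}
\maketitle

\section{Introduction}

Felder's dynamical version of the quantum Yang--Baxter equation \cite{F}
has led to dynamical analogues of many notions in the theory of quantum
groups. One of them is the dynamical twist, see \cite{BBB}. For a finite
group $G$ with an abelian subgroup $A$, this is a function
$J:A^*\to k[G]\ot k[G]$ obeying a $2$-cocycle equation in which the argument
is shifted by weights (Definition~\ref{twist}). Every such function produces
a solution of Felder's equation, and for $A=\{1\}$ it is a Drinfeld twist.

Drinfeld twists in $k[G]$ were classified by Movshev \cite{Mo} and by Etingof
and Gelaki \cite{EG}, and dynamical twists by Etingof and Nikshych
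\cite[Theorem 6.6]{EN1}. The answer is given by dynamical data, which are
certain families of projective representations of a subgroup $K\subset G$
(Definition~\ref{datum}). The purpose of this note is to prove their theorem
in a simpler way.
\smallskip

\textbf{Theorem~\ref{main}.}
Over an algebraically closed field $k$ of characteristic zero, the following
two sets are in bijection:
\newline
(i) dynamical twists $J:A^*\to k[G]\ot k[G]$ up to gauge equivalence;
\newline
(ii) dynamical data for $(G,A)$ up to isomorphism.
\smallskip

We know of three earlier proofs. The original one attaches to $J$ a family of
$G$-algebras $B_\lambda$ and of bimodules between them. It shows that the
algebras are semisimple, matches their simple factors by means of the
bimodules, and rescales the resulting projective representations until their
cocycles agree. It then compares this procedure with the exchange construction
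of \cite{EV}. Ostrik \cite[Section 4.4]{O} obtained the theorem from his
classification of module categories over $\Rep(G)$, which goes through
internal Hom algebras and the structure of semisimple $G$-algebras. Mombelli
\cite{Mb} extended it to finite-dimensional Hopf algebras, using module
categories and Yan--Zhu stabilizers.

Our proof needs none of these algebras, bimodules or categories. We regard $J$
as one element $\bJ\in k[G]\ot k[G]\ot k[A]$ and study the equation
\[
\bJ=(U^{12,3})^{-1}\,U^{13}\,U^{23},
\]
where $W$ is an $A$-module and $U\in k[G]\ot\End W$ is invertible. For a given
twist, the twist equation itself supplies a solution $U$. Since $\bJ$ commutes
with $A$-linear maps, it cancels when we conjugate by $U$, and so conjugation
by $U$ is a $G$-grading of $\End_AW$. If the solution is irreducible, the
support of the grading is a subgroup $K$, and a homogeneous basis is a
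projective representation of $K$. This is the dynamical datum. Conversely, a
datum provides an intertwining operator $U$, and the equation defines $\bJ$,
which is then visibly invertible. The two constructions are mutually inverse
because they use the same $U$. The only results we quote are the theorems of
Maschke and Wedderburn for $k[G]$, Schur's lemma, the density theorem, and
Frobenius reciprocity.

Several ingredients have predecessors. For $A=\{1\}$, solutions $U$ are
modules over Movshev's algebra. In the unitary setting they are the cocycle
representations used by Wassermann \cite{W} and the projective
corepresentations of De Commer \cite{DC}. The latter paper uses the adjoint
coaction, and in its Section~7 it classifies projective corepresentations of
group von Neumann algebras by finite subgroups with a cocycle; this is the
closest precedent for our grading. The grading is also a form of the
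Miyashita--Ulbrich action, which appears in the classification of Galois
algebras, see \cite{Da,GM}. Dynamical coboundaries go back to \cite{BBB}, and
the equation above is a matrix version of the vertex-IRF transformations of
\cite{EN2}; in \cite{EN2} these are shown to reach exactly the data with
$K=A$. Our passage from data to twists is the exchange construction in another
notation, and the multiplicity count in Proposition~\ref{criterion} is that
of \cite[Proposition 4.7, Lemma 6.3]{EN1}. What we add is the observation that
the grading survives in the dynamical case, where it yields the whole datum
together with its uniqueness.

The paper is arranged in the following way.

Section~\ref{s2} contains the definitions concerning twists.

In Section~\ref{s3} we solve the equation for $U$ and construct the grading.

In Section~\ref{s4} we express the definition of a dynamical datum through
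$U$.

Sections~\ref{s5} and~\ref{s6} give the two directions of the correspondence
and finish the proof of Theorem~\ref{main}.

Section~\ref{s7} checks that our bijection is the one described in \cite{EN1}
and closes with an example.

\section{Dynamical twists and gauge transformations}\label{s2}

Throughout, $k$ is algebraically closed of characteristic zero, $G$ is a
finite group, $A\subset G$ is an abelian subgroup, and modules are
finite-dimensional. The character group $A^*$ is written additively. For
$\mu\in A^*$, let $X[\mu]$ be the subspace of weight $\mu$ in an $A$-module
$X$, and let $P_\mu\in k[A]$ be the idempotent projecting onto it. We use leg
notation, in which merged indices indicate the comultiplication $\Delta$. For
instance, $x^{23}=1\ot x$ and $x^{12,3}=(\Delta\ot\id)x$. The counit is
$\eps$.

\begin{definition}\label{twist}
A \emph{dynamical twist} is a function $J:A^*\to k[G]\ot k[G]$ whose values
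are invertible, commute with $a\ot a$ for all $a\in A$, and satisfy
$(\eps\ot\id)J(\lambda)=(\id\ot\eps)J(\lambda)=1$ and
\begin{equation}\label{cocycle}
J^{12,3}(\lambda)\,J^{12}(\lambda-h^{(3)})=J^{1,23}(\lambda)\,J^{23}(\lambda).
\end{equation}
Here $J^{12}(\lambda-h^{(3)})=\sum_\mu J(\lambda-\mu)\ot P_\mu$.
\end{definition}

\begin{definition}
A \emph{gauge transformation} is a function $t:A^*\to k[G]$ whose values are
invertible, commute with $A$, and satisfy $\eps(t(\lambda))=1$. The twists
\emph{gauge equivalent} to $J$ are those of the form
\[
J^t(\lambda)=\Delta(t(\lambda))^{-1}J(\lambda)
\sum_\mu t(\lambda-\mu)\ot P_\mu t(\lambda).
\]
\end{definition}

As is customary (see, e.g., \cite{EE}), we absorb the variable $\lambda$ into
an extra leg, putting
\[
\bJ=\sum_\lambda J(\lambda)\ot P_{-\lambda}\in k[G]^{\ot2}\ot k[A],\qquad
\bt=\sum_\lambda t(\lambda)\ot P_{-\lambda}\in k[G]\ot k[A].
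\]
Thus $\bJ=J^{12}(0-h^{(3)})$. Since
$\Delta(P_\nu)=\sum_\mu P_\mu\ot P_{\nu-\mu}$, equation \eqref{cocycle} and
the formula for $J^t$ are the coefficients of $P_{-\lambda}$, in the last leg,
of the identities
\begin{gather}
\bJ^{12,3,4}\,\bJ^{1,2,34}=\bJ^{1,23,4}\,\bJ^{234},\label{pentagon}\\
\bJ^t=(\bt^{12,3})^{-1}\,\bJ\,\bt^{1,23}\,\bt^{23}.\label{gauge}
\end{gather}

\section{Modules attached to a dynamical twist}\label{s3}

Fix a dynamical twist $J$.

\begin{definition}
A \emph{$J$-module} is a nonzero $A$-module $W$ with an invertible element
$U\in k[G]\ot\End W$ such that
\begin{align}
(1\ot a)\,U&=U\,(a\ot a),\qquad a\in A,\label{UA}\\
U^{13}\,U^{23}&=U^{12,3}\,\bJ.\label{UJ}
\end{align}
The last leg of $\bJ$ acts on $W$ through $k[A]$.
\end{definition}

By linearity, \eqref{UA} gives $(1\ot z)U=U\Delta(z)$ for $z\in k[A]$. In
particular,
\begin{equation}\label{move}
\bt^{13}\,U^{23}=U^{23}\,\bt^{1,23},\qquad
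\bJ^{124}\,U^{34}=U^{34}\,\bJ^{1,2,34}.
\end{equation}

\begin{lemma}\label{basic}
{\rm(i)} There exists a $J$-module.

{\rm(ii)} In any $J$-module $(W,U)$, all weights occur and $(\eps\ot\id)U=1$.

{\rm(iii)} If $t$ is a gauge transformation, then $(W,U\bt)$ is a
$J^t$-module.
\end{lemma}

\begin{proof}
(i) Let $W$ be the space of functions on $G$, with the action $(xf)(g)=f(gx)$
of $x\in G$. Let $E_g\in\End W$ be multiplication by the delta function at
$g$. The element $M=\sum_g g\ot E_g$ is invertible, and
\[
M^{13}M^{23}=M^{12,3},\qquad (1\ot x)M=M\Delta(x)\quad (x\in k[G]).
\]
Put $U=MJ(0)$, with the second leg of $J(0)$ acting on $W$. Then \eqref{UA}
holds because $J(0)$ commutes with $a\ot a$. By \eqref{cocycle} at
$\lambda=0$,
\[
U^{13}U^{23}=M^{13}M^{23}J^{1,23}(0)J^{23}(0)
=M^{12,3}J^{12,3}(0)\,\bJ=U^{12,3}\,\bJ.
\]

(ii) By \eqref{UA}, the diagonal action of $A$ on $k[G]\ot W$ is equivalent
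to the action on the factor $W$ alone. All weights occur in the former, hence
in $W$. For the second claim, apply $\eps$ to the first leg of \eqref{UJ} and
cancel $U$.

(iii) Condition \eqref{UA} persists because $\bt$ commutes with $a\ot a$. By
\eqref{move} and \eqref{gauge},
\[
U^{13}\bt^{13}U^{23}\bt^{23}=U^{12,3}\,\bJ\,\bt^{1,23}\bt^{23}
=(U\bt)^{12,3}\,\bJ^t.\qedhere
\]
\end{proof}

Write $U=\sum_{x\in G}x\ot U_x$. A \emph{submodule} of $(W,U)$ is an
$A$-submodule preserved by all $U_x$. A nonzero submodule is again a
$J$-module, since $U^{-1}$ is a polynomial in $U$. We call $W$
\emph{irreducible} if its only submodules are $0$ and $W$. A $J$-module of
least dimension is irreducible.

\begin{definition}
Let $(W,U)$ and $(W',U')$ be $J$-modules. A map $\phi\in\Hom_A(W,W')$ is
\emph{homogeneous of degree} $g\in G$ if
\[
U'\,(1\ot\phi)=(g\ot\phi)\,U.
\]
The space of such maps is denoted by $\Hom_A(W,W')_g$.
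\end{definition}

Degrees multiply under composition, and the inverse of a bijection of degree
$g$ has degree $g^{-1}$. The next statement is the key to the proof.

\begin{proposition}\label{grading}
$\Hom_A(W,W')=\bigoplus_{g\in G}\Hom_A(W,W')_g$.
\end{proposition}

\begin{proof}
For $\phi\in\Hom_A(W,W')$ put
\[
\delta(\phi)=U'(1\ot\phi)U^{-1}=\sum_g g\ot\phi_g.
\]
Having degree $g$ means that $\delta(\phi)=g\ot\phi$, so the sum on the right
of the statement is direct. By Lemma~\ref{basic}(ii), $\phi=\sum_g\phi_g$. By
\eqref{UA}, $\delta(\phi)$ commutes with $1\ot a$, so each $\phi_g$ is
$A$-linear. Finally, $\bJ$ commutes with $1\ot1\ot\phi$, and therefore
\eqref{UJ} gives
\[
U'^{\,13}U'^{\,23}(1\ot1\ot\phi)(U^{13}U^{23})^{-1}
=U'^{\,12,3}(1\ot1\ot\phi)(U^{12,3})^{-1}.
\]
That is, $\sum_{x,g}x\ot g\ot(\phi_g)_x=\sum_g g\ot g\ot\phi_g$. Hence
$\delta(\phi_g)=g\ot\phi_g$.
\end{proof}

\begin{lemma}\label{schur}
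If $W$ and $W'$ are irreducible, then every nonzero homogeneous map
$W\to W'$ is invertible, and $\dim\Hom_A(W,W')_g\le1$ for all $g$.
\end{lemma}

\begin{proof}
A map $\phi$ of degree $g$ satisfies $U'_{gx}\phi=\phi U_x$ for all $x$, so
its kernel and image are submodules. If $\phi\ne0$ and $\psi$ both have degree
$g$, and $c$ is an eigenvalue of $\phi^{-1}\psi$, then $\psi-c\phi$ is
homogeneous and not invertible, hence zero.
\end{proof}

\section{Dynamical data and their intertwiners}\label{s4}

A projective representation of a group $K$ with cocycle $c$ is a map
$\pi:K\to GL(V)$, $V\neq0$, with $\pi(s)\pi(s')=c(s,s')\pi(ss')$. In other
words, it is a nonzero module over the twisted group algebra $k^c[K]$. We
write $\Hom_K$ for homomorphisms of such modules. If $V$ and $V'$ have the
same cocycle, then $V\ot V'^*$ is a linear representation, and conversely.

\begin{definition}[\cite{EN1}]\label{datum}
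A \emph{dynamical datum} for $(G,A)$ is a subgroup $K\subset G$ with
irreducible projective representations $\pi_\lambda:K\to GL(V_\lambda)$,
$\lambda\in A^*$, that share one cocycle and satisfy
\begin{equation}\label{ind}
\Ind_K^G(V_\lambda\ot V_\kappa^*)\cong\Ind_A^G(\lambda-\kappa),
\qquad\lambda,\kappa\in A^*.
\end{equation}
Two data are \emph{isomorphic} if there are $g\in G$ with $K'=gKg^{-1}$,
linear bijections $\phi_\lambda:V_\lambda\to V'_\lambda$, and a function
$\alpha:K\to k^\times$ independent of $\lambda$, such that
$\pi'_\lambda(gsg^{-1})=\alpha(s)\,\phi_\lambda\pi_\lambda(s)\phi_\lambda^{-1}$
for all $s\in K$.
\end{definition}

Given any family $(V_\lambda,\pi_\lambda)_{\lambda\in A^*}$ of projective
representations of $K\subset G$ with a common cocycle, put
\[
W=\bigoplus_\lambda V_\lambda,\qquad \pi=\bigoplus_\lambda\pi_\lambda,
\]
and let $A$ act on $V_\lambda$ by the character $-\lambda$. Such a family is
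thus the same thing as an $A$-module $W$ containing all weights, with a
projective representation $\pi$ of $K$ commuting with $A$. An isomorphism of
data becomes an element $g$ with $K'=gKg^{-1}$ and an $A$-linear bijection
$\phi:W\to W'$ with
\begin{equation}\label{iso}
\pi'(gsg^{-1})=\alpha(s)\,\phi\,\pi(s)\,\phi^{-1},\qquad s\in K.
\end{equation}

\begin{remark}\label{commutant}
As all $V_\lambda$ are nonzero, $k[A]$ acts faithfully on $W$. Its image is
the commutant of $\End_AW=\prod_\lambda\End V_\lambda$ in $\End W$.
\end{remark}

\begin{definition}
An \emph{intertwiner} of the family is an invertible $U\in k[G]\ot\End W$
which satisfies \eqref{UA}, $(\eps\ot\id)U=1$, and
\begin{equation}\label{UK}
U\,(1\ot\pi(s))=(s\ot\pi(s))\,U,\qquad s\in K.
\end{equation}
\end{definition}

\begin{proposition}\label{criterion}
The family is a dynamical datum if and only if $\pi(K)$ spans $\End_AW$ and
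an intertwiner exists.
\end{proposition}

\begin{proof}
We first restate the three conditions involved. By the density theorem,
$\pi(K)$ spans $\End_AW$ exactly when the $k^c[K]$-modules $V_\lambda$ are
irreducible and pairwise non-isomorphic. Let $X$ run over the irreducible
$G$-modules. By Frobenius reciprocity, \eqref{ind} is equivalent to
\begin{equation}\label{mult}
\dim\Hom_K(V_\lambda,\,X\ot V_\kappa)=\dim X[\lambda-\kappa]
\qquad\text{for all }X,\lambda,\kappa.
\end{equation}
Finally, $k[G]\ot\End W=\prod_X\End(X\ot W)$. Hence an invertible $U$
satisfying \eqref{UA} and \eqref{UK} amounts to a collection of isomorphisms
of $k^c[K]$-modules
\begin{equation}\label{dec}
\bigoplus_\lambda X[\lambda-\kappa]\ot V_\lambda\;\longrightarrow\;
X\ot V_\kappa\qquad\text{for all }X,\kappa,
\end{equation}
where $K$ acts trivially on the factors $X[\lambda-\kappa]$. For $X=k$ this is
an automorphism of $V_\kappa$, and $(\eps\ot\id)U=1$ says that it is chosen to
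be the identity.

If $\pi(K)$ spans $\End_AW$ and isomorphisms \eqref{dec} exist, then
\eqref{mult} follows by Schur's lemma, so the family is a datum.

Conversely, take a datum. By \eqref{mult} for $X=k$, the $V_\lambda$ are
pairwise non-isomorphic, so $\pi(K)$ spans $\End_AW$. It also follows that the
evaluation map
$\bigoplus_\lambda\Hom_K(V_\lambda,X\ot V_\kappa)\ot V_\lambda\to X\ot V_\kappa$
is injective, so \eqref{mult} gives an injection \eqref{dec}. By \eqref{ind},
$\dim V_\lambda\cdot\dim V_\kappa=|K|/|A|$ for all $\lambda,\kappa$, so all
$V_\lambda$ have equal dimension. The two sides of \eqref{dec} then have equal
dimension, and the injection is an isomorphism.
\end{proof}

\section{The dynamical datum of a twist}\label{s5}

Let $J$ be a dynamical twist and $(W,U)$ an irreducible $J$-module. Set
\[
K=\{s\in G\mid(\End_AW)_s\ne0\},\qquad V_\lambda=W[-\lambda],
\]
and for each $s\in K$ pick a nonzero element $\pi(s)\in(\End_AW)_s$.

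\begin{theorem}\label{todatum}
These objects form a dynamical datum, and $U$ is an intertwiner of it. The
isomorphism class of the datum depends only on the gauge equivalence class
of $J$.
\end{theorem}

\begin{proof}
By Lemma~\ref{schur}, $\pi(s)$ is invertible and spans $(\End_AW)_s$. Since
degrees multiply, $K$ is a subgroup and $\pi$ is a projective representation
of $K$. By Proposition~\ref{grading}, $\pi(K)$ spans $\End_AW$. Equation
\eqref{UK} just says that $\pi(s)$ has degree $s$. By Lemma~\ref{basic}(ii),
all $V_\lambda$ are nonzero and $U$ is an intertwiner. So we have a datum by
Proposition~\ref{criterion}.

Let $(W',U')$, $K'$, $\pi'$ be another choice for the same $J$. Both $W$ and
$W'$ contain all weights, so $\Hom_A(W,W')\ne0$. By Proposition~\ref{grading}
and Lemma~\ref{schur}, there is an invertible $\phi:W\to W'$ of some degree
$g$. Conjugation by $\phi$ maps $(\End_AW)_s$ onto $(\End_AW')_{gsg^{-1}}$.
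Hence $K'=gKg^{-1}$, and \eqref{iso} holds for some $\alpha$.

For a gauge equivalent twist $J^t$, use the $J^t$-module $(W,U\bt)$. Since
$\bt^{\pm1}\in k[G]\ot k[A]$, it has the same submodules as $(W,U)$ and the
same grading on $\End_AW$. It therefore gives the same datum.
\end{proof}

We denote by $D$ the resulting map from classes of twists to classes of data.

\section{Recovering a twist from its datum}\label{s6}

\begin{theorem}\label{totwist}
Let $U$ be an intertwiner of a dynamical datum $(K,W,\pi)$. There is a unique
dynamical twist $J$ for which $(W,U)$ is a $J$-module. Its gauge equivalence
class depends only on the isomorphism class of the datum.
\end{theorem}

\begin{proof}
Since $k[A]$ acts faithfully on $W$, the only candidate is
\[
\bJ=(U^{12,3})^{-1}U^{13}U^{23}.
\]
Conjugation by either of the elements $U^{12,3}$ and $U^{13}U^{23}$ takes
\[
1\ot1\ot\pi(s)\ \text{ to }\ s\ot s\ot\pi(s),\qquad\text{and}\qquad
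a\ot a\ot a\ \text{ to }\ 1\ot1\ot a.
\]
So $\bJ$ commutes with $1\ot1\ot\pi(s)$ and with $a\ot a\ot a$. As $\pi(K)$
spans $\End_AW$, Remark~\ref{commutant} shows that
$\bJ^{\pm1}\in k[G]^{\ot2}\ot k[A]$. Thus $\bJ$ comes from a function $J$
whose values are invertible and commute with all $a\ot a$. The counit
conditions follow from $(\eps\ot\id)U=1$. To obtain \eqref{pentagon}, expand a
triple product in two ways, using \eqref{move} in the first line:
\begin{align*}
(U^{14}U^{24})\,U^{34}&=U^{12,4}\,U^{34}\,\bJ^{1,2,34}
=U^{123,4}\,\bJ^{12,3,4}\,\bJ^{1,2,34},\\
U^{14}\,(U^{24}U^{34})&=U^{14}\,U^{23,4}\,\bJ^{234}
=U^{123,4}\,\bJ^{1,23,4}\,\bJ^{234}.
\end{align*}
Hence $J$ is a dynamical twist.

Let $U'$ be another intertwiner of the same datum. Then $\bt=U^{-1}U'$
commutes with $1\ot\pi(s)$ and with $a\ot a$, and $(\eps\ot\id)\bt=1$. By
Remark~\ref{commutant} again, $\bt$ comes from a gauge transformation $t$. By
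Lemma~\ref{basic}(iii), the twist defined by $U'=U\bt$ is $J^t$.

Finally, let $(g,\phi)$ be an isomorphism \eqref{iso} onto a datum
$(K',W',\pi')$, and put $\widetilde U=(g\ot\phi)\,U\,(1\ot\phi^{-1})$. Since
$g$ is group-like and $\phi$ is $A$-linear, $\widetilde U$ satisfies
\eqref{UA} and \eqref{UJ} with the same $\bJ$, and
$(\eps\ot\id)\widetilde U=1$. Moreover,
\[
\widetilde U\,(1\ot\pi'(gsg^{-1}))
=\alpha(s)\,(gs\ot\phi\pi(s))\,U\,(1\ot\phi^{-1})
=(gsg^{-1}\ot\pi'(gsg^{-1}))\,\widetilde U.
\]
So $\widetilde U$ is an intertwiner of the second datum which defines the same
twist.
\end{proof}

Every datum has an intertwiner by Proposition~\ref{criterion}, so we obtain a
map $T$ from classes of data to classes of twists.

\begin{theorem}\label{main}
The maps $D$ and $T$ are mutually inverse bijections between the gauge
equivalence classes of dynamical twists $A^*\to k[G]\ot k[G]$ and the
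isomorphism classes of dynamical data for $(G,A)$.
\end{theorem}

\begin{proof}
Let $(W,U)$ be an irreducible $J$-module. Then $U$ is an intertwiner of the
associated datum, and the twist it defines is $J$. So $T\circ D=\id$.

Conversely, let $U$ be an intertwiner of a datum $(K,W,\pi)$, and let $J$ be
its twist. The element $\pi(s)$ has degree $s$, and these elements span
$\End_AW$. Hence $(\End_AW)_s$ equals $k\pi(s)$ for $s\in K$ and is zero
otherwise. If $W_0\subset W$ is a nonzero submodule, then
$\Hom_A(W,W_0)\neq0$, so by Proposition~\ref{grading} there is a nonzero
homogeneous map $W\to W_0$. As an endomorphism of $W$ it is a multiple of some
$\pi(s)$, which is invertible; hence $W_0=W$. Thus $(W,U)$ is irreducible, and
the construction of Section~\ref{s5} returns $(K,W,\pi)$. So $D\circ T=\id$.
\end{proof}

\section{The exchange construction and the algebras $B_\lambda$}\label{s7}

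In \cite{EN1} the two maps are defined by other recipes. We now verify that
they agree with $T$ and $D$. This is not needed for Theorem~\ref{main}.

The exchange construction starts from a datum and a choice of isomorphisms
\eqref{ind}. These give isomorphisms
\[
X[\mu]\to\Hom_K(V_\lambda,X\ot V_{\lambda-\mu}),\qquad
x\mapsto\Psi(\lambda,x),
\]
natural in the $G$-module $X$ and normalized by $\Psi(\lambda,1)=\id$ for
$X=k$. For weight vectors $x\in X[\mu]$ and $y\in Y$, one defines
$J(\lambda)(y\ot x)$ by requiring that $\Psi(\lambda,J(\lambda)(y\ot x))$ be
$\Psi(\lambda,x)$ followed by $\Psi(\lambda-\mu,y)$. Put
$U(x\ot v)=\Psi(\lambda,x)v$ for $v\in V_\lambda$. This is the evaluation map
from the proof of Proposition~\ref{criterion}, so $U$ is an intertwiner. The
requirement on $J$ is exactly \eqref{UJ} applied to $y\ot x\ot v$. Hence the
exchange construction gives $T$.

For the opposite direction, let $F_\mu$ be the space of functions on $G$ with
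$f(ga)=\mu(a)f(g)$ for $a\in A$. It is a $G$-module under
$(x\circ f)(g)=f(x^{-1}g)$. The $G$-equivariant products
\[
(f'*_\lambda f)(g)=(f'\ot f)\bigl((g\ot g)J(\lambda)\bigr)
\]
make $F_0$ into an algebra $B_\lambda$, and $F_\mu$ into a
$(B_{\lambda-\mu},B_\lambda)$-bimodule. In \cite[Section 5]{EN1} one picks
simple factors $\End V_\lambda$ of the $B_\lambda$ that are linked by these
bimodules, and takes $K$ to be their stabilizer. The $\pi_\lambda$ are chosen
so that $K$ acts by conjugation on the corresponding pieces
$\Hom(V_\lambda,V_{\lambda-\mu})$ of the bimodules.

\begin{proposition}\label{compare}
Let $(K,W,\pi)$ be the datum of an irreducible $J$-module $(W,U)$. Then for
all $\lambda,\mu$ there is an isomorphism of $G$-modules from $F_\mu$ onto
\[
\{\xi:G\to\Hom(V_\lambda,V_{\lambda-\mu})\mid
\xi(sg)=\pi(s)\xi(g)\pi(s)^{-1}\text{ for }s\in K\},
\]
with $G$ acting by right translations, and these isomorphisms turn the
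products $*_\lambda$ into pointwise composition.
\end{proposition}

\begin{proof}
Put $\theta(f)=(f\ot\id)U\in\End W$. By \eqref{UA}, $\theta(f)$ maps
$V_\lambda$ to $V_{\lambda-\mu}$ when $f\in F_\mu$. By \eqref{UJ},
$\theta(f')\theta(f)=\theta(f'*_\lambda f)$ on $V_\lambda$. By \eqref{UK},
$\theta(s\circ f)=\pi(s)\theta(f)\pi(s)^{-1}$. So the map $f\mapsto\xi_f$,
where $\xi_f(g)=\theta(g\circ f)|_{V_\lambda}$, takes values in the stated
space and respects the action and the products. If $\xi_f=0$, then
$(f\ot\id)(zU)$ vanishes on $V_\lambda$ for all $z\in k[G]\ot\End W$, and
$z=(g\ot1)U^{-1}$ gives $f(g)=0$. Thus the map is injective. Both spaces have
dimension $|G|/|A|$, the second one by \eqref{ind}.
\end{proof}

The functions $\xi$ supported on $K$ form a linked system of simple factors,
with stabilizer $K$ acting by conjugation through $\pi$. So the recipe of
\cite{EN1} gives $D$. We also recover the structure of $B_\lambda$ found
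there.

\begin{corollary}
The algebra $B_\lambda$ is a product of $|G|/|K|$ copies of $\End V_\lambda$.
In particular, $J$ is minimal (that is, $B_\lambda$ is simple) exactly when
$K=G$.
\end{corollary}

\begin{example}
Let $f$ be a permutation of $A^*$. Suppose that there are elements
$g(\lambda,\kappa)\in G$, with $g(\lambda,\lambda)=1$, such that
$g(\lambda,\kappa)^{-1}$ maps $X[\lambda-\kappa]$ onto
$X[f(\lambda)-f(\kappa)]$ in every $G$-module $X$. Take $K=A$, $V_\lambda=k$
and $\pi_\lambda=f(\lambda)$. With $E_{\kappa\lambda}\in\End W$ the matrix
units,
\[
U=\sum_{\lambda,\kappa}g(\lambda,\kappa)^{-1}P_{\lambda-\kappa}
\ot E_{\kappa\lambda}
\]
is an intertwiner, so this family is a datum. Writing
$\eta=\lambda-\mu-\nu$, its coboundary is
\[
J(\lambda)=\sum_{\mu,\nu}g(\lambda,\eta)\,g(\lambda-\mu,\eta)^{-1}P_\nu
\ot g(\lambda,\eta)\,g(\lambda,\lambda-\mu)^{-1}P_\mu,
\]
which is the twist of \cite[Example 6.10]{EN1}.
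\end{example}

\end{document}
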